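# A short elementary proof of Schmutz's conjecture for non-uniform lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao proved that a non-uniform Fuchsian lattice with $o(x\log\log\log x)$ distinct traces in $[-x,x]$ is arithmetic. He also classified all subgroups of $\mathrm{SL}_2(\mathbb R)$ that contain a parabolic element and satisfy this bound. We give a short, self-contained proof of both theorems under the weaker hypothesis $O(x(\log x)^\delta)$ for every $\delta>0$. No theorem on the distribution of primes is used.

## 1. Introduction

For a subgroup $\Gamma\le \mathrm{SL}_2(\mathbb R)$, let $\operatorname{Tr}(\Gamma)$ be its set of traces, and put
$$N_\Gamma(x)=\#\big(\operatorname{Tr}(\Gamma)\cap[-x,x]\big).$$
For a subgroup of $\mathrm{PSL}_2(\mathbb R)$ we use its preimage in $\mathrm{SL}_2(\mathbb R)$.

### Known results

Luo and Sarnak [7] showed that an arithmetic Fuchsian lattice has boundedly many traces in each unit interval, and Sarnak conjectured the converse. Schmutz [8] conjectured that $N_\Gamma(x)=O(x)$ already forces a lattice to be arithmetic, and he proposed a proof for non-uniform lattices. Geninska and Leuzinger [4] found a gap in that proof, and proved Sarnak's conjecture for non-uniform lattices.

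Hao [6, Theorem A] proved Schmutz's conjecture for non-uniform lattices, assuming only $N_\Gamma(x)=o(x\log\log\log x)$. He deduced this from a classification of all groups that contain a parabolic element and satisfy the same bound [6, Theorem B]. These are the strongest earlier results I know on this question.

Recently Bogachev [1] characterized the lattices whose traces are uniformly separated, using theorems of Ratner, Shah and Margulis. He also reports machine-proposed solutions of the conjectures of Sarnak and Schmutz, obtained with Kolpakov. I have not seen those arguments. The two conjectures concern lattices with at most linear trace growth, so their statements do not include Hao's theorems, and the comparison below is with [6].

### Results

Our hypothesis is
$$N_\Gamma(x)=O_\delta\big(x(\log x)^\delta\big)\quad\text{as }x\to\infty,\quad\text{for every }\delta>0.\tag{H}$$
It follows from Hao's hypothesis. It also allows faster growth, such as $x(\log\log x)^{100}$.

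**Theorem 1.** *Let $\Gamma$ be any subgroup of $\mathrm{SL}_2(\mathbb R)$ that contains a parabolic element and satisfies* (H).

*(a) If $\Gamma$ fixes no point of $\mathbb P^1(\mathbb R)$, then $\Gamma$ is discrete, and some subgroup of finite index is conjugate to a subgroup of $\mathrm{SL}_2(\mathbb Z)$.*

*(b) Otherwise, after conjugation, $\Gamma$ is upper triangular and*
$$\Gamma=\langle\operatorname{diag}(\tau,\tau^{-1})\rangle\ltimes\Gamma_1 .$$
*Here $\tau=1$ or $|\tau|>1$, and $\Gamma_1$ is the subgroup of elements with diagonal $\pm(1,1)$. The group of upper-left entries of $\Gamma$ is $\langle\tau\rangle$ or $\langle\tau\rangle\times\{\pm1\}$. Accordingly, the subgroup $\Gamma_0$ of unipotent elements has index $1$ or $2$ in $\Gamma_1$. The sets of upper-right entries of $\Gamma_0$ and of $\Gamma_1$ are invariant under multiplication by $\tau^{\pm2}$.*

**Corollary 2.** *A non-uniform lattice in $\mathrm{PSL}_2(\mathbb R)$ that satisfies* (H) *is arithmetic.*

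These statements contain Theorems A and B of [6]. We do not discuss the separate results of [6] on generic compact surfaces.

### What is new

The difficult step is to rule out denominators. In [6] this requires:

- estimates for denominators and common factors of linear recurrences;
- the Siegel–Walfisz theorem;
- an infinite family of progressions indexed by primes in doubly exponential ranges;
- an inclusion–exclusion estimate for the overlaps of these progressions.

We replace all of this by one identity and one lemma. By the identity, a suitable element with denominator $Q$ yields the traces
$$\frac{A^2+Q^2+\lambda n}{QA},\qquad n=(Aj+B)(Ak+B),\quad j,k\in\mathbb Z,$$
where $\gcd(A,B)=1$ and $\lambda$ is fixed. By the lemma, most integers $n\equiv B^2\pmod A$ have this form. So the traces fill most of a *single* progression of step $\lambda/Q$, and there are no overlaps to estimate. The only estimate for $L$-functions that we need is the trivial bound $|L(s,\chi)|\le A$.

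The weaker hypothesis (H) comes at no extra cost. The remaining algebra is reduced to one argument with an invariant lattice.

### What is borrowed

The reduction to two parabolic generators and the irrational case of Proposition 4 are Schmutz's ideas; see [4, §§4.1–4.2]. The rational case is exactly where his proof had a gap. Hao uses the products $V^jgU^k$ below in his rationality step. Lemma 3 is a weighted variant of a theorem of Erdős [3] on divisors in residue classes (see also [5]). We prove it by the classical character method; the basic facts on characters are in [2]. The trace duality in Section 4 is a standard device, as in [9].

## 2. Most integers have a divisor in a given residue class

Throughout, $s>1$ is real, $\zeta(s)=\sum_{n\ge1}n^{-s}$, and $\ell$ runs over the primes.

**Lemma 3.** *Let $A,B$ be coprime positive integers. Let $\mathcal E$ be the set of positive integers that are coprime to $A$ and have no positive divisor congruent to $B$ modulo $A$. Then*
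$$\sum_{n\in\mathcal E}n^{-s}\le 2A^{5/4}\zeta(s)^{3/4}.$$

*Proof.* For a Dirichlet character $\chi$ modulo $A$, put
$$f_\chi(n)=\prod_{\ell\mid n}\frac{1+\chi(\ell)}2 .$$
This is the average of $\chi$ over the squarefree divisors of $n$. If $n\in\mathcal E$, orthogonality of characters gives $\sum_\chi\overline{\chi(B)}f_\chi(n)=0$. The principal character $\chi_0$ contributes $1$ to this sum. Hence
$$\sum_{\chi\ne\chi_0}|f_\chi(n)|\ge1\qquad(n\in\mathcal E).\tag{1}$$

Fix $\chi\ne\chi_0$, and put $\Delta=\sum_\ell(1-\operatorname{Re}\chi(\ell))\,\ell^{-s}$. Since $|\chi(\ell)|\le1$,
$$1-|f_\chi(\ell)|\ge\frac{1-|f_\chi(\ell)|^2}{2}\ge\frac{1-\operatorname{Re}\chi(\ell)}4 .$$
The function $|f_\chi|$ is multiplicative, and $f_\chi(\ell^j)=f_\chi(\ell)$ for $j\ge1$. Its Euler product therefore gives
$$\sum_{n\ge1}\frac{|f_\chi(n)|}{n^s}=\zeta(s)\prod_\ell\Big(1-\frac{1-|f_\chi(\ell)|}{\ell^s}\Big)\le\zeta(s)\,e^{-\Delta/4}.\tag{2}$$

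The Euler products of $\zeta(s)$ and $L(s,\chi)=\sum_n\chi(n)n^{-s}$ give
$$\log\frac{\zeta(s)}{|L(s,\chi)|}=\sum_\ell\sum_{j\ge1}\frac{1-\operatorname{Re}\chi(\ell^j)}{j\,\ell^{js}}\le\Delta+\sum_\ell\frac1{\ell(\ell-1)}\le\Delta+1 .$$
The partial sums of $\chi$ have modulus at most $A$, so $|L(s,\chi)|\le A$ by partial summation. Thus $e^{-\Delta}\le eA/\zeta(s)$, and (2) is at most $2A^{1/4}\zeta(s)^{3/4}$. Sum this over the fewer than $A$ characters $\chi\neq\chi_0$, and apply (1). ∎

## 3. Two parabolic generators

**Proposition 4.** *Let $\lambda\in\mathbb R$ and*
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}.$$
*If $G=\langle U,V\rangle$ satisfies* (H), *then $\lambda\in\mathbb Z$.*

*Proof.* Suppose $\lambda\notin\mathbb Z$. Replacing $V$ by $V^{-1}$ if necessary, assume $\lambda>0$. Put $K=2+\lambda$ and
$$Z(s)=\sum_{t\in\operatorname{Tr}(G),\ t\ge2}t^{-s}\qquad(1<s\le2),$$
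where each trace is counted once. By (H) and the inequality $\zeta(s)\ge1/(s-1)$, for every $\delta>0$ we have
$$Z(s)\le s\int_2^\infty\frac{N_G(x)}{x^{s+1}}\,dx\ \ll_\delta\ \int_0^\infty u^\delta e^{-(s-1)u}\,du\ \ll_\delta\ \zeta(s)^{1+\delta}.\tag{3}$$
The implied constants do not depend on $s$. We will contradict (3) as $s\to1$.

Let $m\ge1$. By Cayley–Hamilton, $g=(UV)^m$ is a linear combination of $I$ and $UV=\begin{pmatrix}1+\lambda&1\\ \lambda&1\end{pmatrix}$. So it has the form $g=\begin{pmatrix}a&b\\ \lambda b&d\end{pmatrix}$, with $ad=1+\lambda b^2$. For $j,k\in\mathbb Z$, multiplying out gives
$$\operatorname{tr}(V^jgU^k)=a+d+\lambda\big(ajk+b(j+k)\big)=\frac{a^2+1+\lambda(aj+b)(ak+b)}{a}.\tag{4}$$

**Case 1: $\lambda$ is irrational.** Take $m=1$ and $j,k\ge1$. The trace (4) equals
$$2+\lambda+\lambda\big((1+\lambda)jk+j+k\big),$$
which lies in $[2,K^2jk]$. Since $1+\lambda$ is irrational, this number determines $jk$ and $j+k$, and hence the unordered pair $\{j,k\}$. Therefore $Z(s)\ge\frac12K^{-4}\zeta(s)^2$, contradicting (3).

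**Case 2: $\lambda=p/q$ in lowest terms, with $q\ge2$.** Let $m$ be large, and put
$$Q=q^m,\qquad A=Qa,\qquad B=Qb.$$
Then $(A,B)$ is the first row of the positive integer matrix $\begin{pmatrix}p+q&q\\p&q\end{pmatrix}^m$, whose determinant is $Q^2$. It follows that
$$Q\le A\le(p+2q)^m,\qquad A\equiv p^m\pmod q .$$
A common divisor of $A$ and $B$ divides $Q^2$, while $A$ is coprime to $q$. So $\gcd(A,B)=1$.

Let $\mathcal S$ be the set of integers $n>A^2$ with $n\equiv B^2\pmod A$ that have a positive divisor congruent to $B$ modulo $A$. Since $B$ is invertible modulo $A$, the complementary divisor is also congruent to $B$. Hence each $n\in\mathcal S$ equals $(Aj+B)(Ak+B)$ for some integers $j,k$. By (4), the numbers
$$t_n=\frac{A^2+Q^2+\lambda n}{QA}\qquad(n\in\mathcal S)$$
are distinct traces of $G$. Since $2QA\le A^2+Q^2\le 2n$, they satisfy
$$2\le t_n\le\frac{Kn}{QA}.\tag{5}$$

Choose $s>1$ so that $\zeta(s)=A^{10}$. As $m\to\infty$, we have $A\to\infty$ and $s\to1$.

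For each integer $i>A$, the interval $(A(i-1),Ai]$ contains an integer congruent to $B^2$ modulo $A$. That integer lies either in $\mathcal S$ or in the set $\mathcal E$ of Lemma 3. So, for large $m$,
$$\begin{aligned}\sum_{n\in\mathcal S}n^{-s}&\ge A^{-s}\big(\zeta(s)-A\big)-2A^{5/4}\zeta(s)^{3/4}\\&=A^{-s}\zeta(s)\big(1-A^{-9}-2A^{s-5/4}\big)\ \ge\ \tfrac12A^{-s}\zeta(s).\end{aligned}$$
Together with (5), this gives
$$Z(s)\ge\Big(\frac{QA}{K}\Big)^s\sum_{n\in\mathcal S}n^{-s}\ge\frac{Q\,\zeta(s)}{2K^2}.$$

Finally, $\zeta(s)=A^{10}\le(p+2q)^{10m}$. Hence $Q\ge\zeta(s)^\eta$, where
$$\eta=\frac{\log q}{10\log(p+2q)}>0$$
does not depend on $m$. Letting $m\to\infty$ contradicts (3) with $\delta=\eta/2$. ∎

## 4. Proofs of the main results

Let $S$ be the additive group of integer $2\times2$ matrices of trace zero. It has the basis
$$X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

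**Proof of Theorem 1(a).** The square of a parabolic element is conjugate to $U$ or $U^{-1}$, so we may assume $U=I+X\in\Gamma$. Since $\Gamma$ does not fix $\infty$, some $\Gamma$-conjugate of $U$ fixes a point of $\mathbb R$. Move this point to $0$ by conjugating $\Gamma$ by a translation, which leaves $U$ unchanged. The conjugate of $U$ is now $I+\nu Y$ with $\nu\ne0$.

Let $\Lambda$ be the additive group generated by the matrices $gXg^{-1}$, for $g\in\Gamma$. It consists of matrices of trace zero, and it is invariant under conjugation by $\Gamma$. We claim that
$$\operatorname{tr}(PP')\in\mathbb Z\qquad(P,P'\in\Lambda).\tag{6}$$

By bilinearity, we may take $P$ and $P'$ to be among the generators. They are then nonzero and nilpotent, and $I+P,\ I+P'\in\Gamma$. If they have the same kernel, then $PP'=0$. Otherwise let $v$ span $\ker P'$. In the basis $(Pv,v)$, the elements $I+P$ and $I+P'$ become the matrices $U$ and $V$ of Proposition 4, with $\lambda=\operatorname{tr}(PP')$. Hypothesis (H) passes to subgroups and is unaffected by a change of basis. So $\lambda\in\mathbb Z$, which proves (6).

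Now $X,\nu Y\in\Lambda$, so $\nu\in\mathbb Z$ by (6). Since $UYU^{-1}=Y+H-X$, we also have $\nu H\in\Lambda$. If $P=xX+yY+zH\in\Lambda$, applying (6) with $P'=X,\nu Y,\nu H$ gives $y,\ \nu x,\ 2\nu z\in\mathbb Z$. Therefore
$$2\nu\Lambda\subseteq S\subseteq\nu^{-1}\Lambda .$$
In particular $\Lambda\cong\mathbb Z^3$, so only finitely many groups lie between $2\nu\Lambda$ and $\nu^{-1}\Lambda$. Conjugation by $\Gamma$ permutes these groups. Thus
$$\Gamma'=\{g\in\Gamma: gSg^{-1}=S\}$$
has finite index in $\Gamma$.

Let $g\in\Gamma'$. Every element of $gSg^{-1}=S$ maps the lattice $g\mathbb Z^2$ into itself. So this lattice is stable under the coordinate projections $XY$ and $YX$, and under the coordinate swap $X+Y$. Hence $g\mathbb Z^2=r\mathbb Z^2$ for some $r>0$, and $\det g=1$ gives $r=1$.

Thus $\Gamma'\le\mathrm{SL}_2(\mathbb Z)$. The group $\Gamma$ is a finite union of cosets of the closed discrete group $\Gamma'$, so it is discrete. ∎

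**Proof of Theorem 1(b).** Move the fixed point to $\infty$, so that $\Gamma$ is upper triangular. The upper-left entry is a homomorphism from $\Gamma$ onto a group $D\le\mathbb R^\times$, with kernel $\Gamma_0$.

For each $\rho\in D$, the number $\rho+\rho^{-1}$ is a trace. By (H), only finitely many $\rho\in D$ satisfy $1\le|\rho|\le2$. Hence the group $\{|\rho|:\rho\in D\}$ is trivial or infinite cyclic. If it is trivial, put $\tau=1$ and $\gamma=I$. Otherwise choose $\gamma\in\Gamma$ with upper-left entry $\tau$ such that $|\tau|>1$ is a generator. Conjugating by a translation makes $\gamma$ diagonal and changes no diagonal entry in $\Gamma$.

Now $D=\langle\tau\rangle\times(D\cap\{\pm1\})$. This gives $\Gamma=\langle\gamma\rangle\ltimes\Gamma_1$ and $\Gamma_1/\Gamma_0\cong D\cap\{\pm1\}$. Conjugation by $\gamma^{\pm1}$ preserves $\Gamma_0$ and $\Gamma_1$, and multiplies upper-right entries by $\tau^{\pm2}$. ∎

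**Proof of Corollary 2.** A non-uniform lattice contains a parabolic element and fixes no point of $\mathbb P^1(\mathbb R)$. By Theorem 1(a), after conjugation, some subgroup of finite index lies in $\mathrm{PSL}_2(\mathbb Z)$. That subgroup has finite covolume, so it also has finite index in $\mathrm{PSL}_2(\mathbb Z)$. Thus a conjugate of the lattice is commensurable with $\mathrm{PSL}_2(\mathbb Z)$, and the lattice is arithmetic. ∎

## References

1. N. Bogachev, *Proof of the positive trace gap conjecture*, arXiv:2609.29033 (2026).
2. H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.
3. P. Erdős, *On the distribution of divisors of integers in the residue classes (mod d)*, Bull. Soc. Math. Grèce (N.S.) 6 (1965), 27–36.
4. S. Geninska and E. Leuzinger, *A geometric characterization of arithmetic Fuchsian groups*, Duke Math. J. 142 (2008), 111–125; arXiv:math/0609477.
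5. R. R. Hall, *The divisors of p − 1*, Mathematika 20 (1973).
6. Y. Hao, *On trace sets of hyperbolic surfaces and a conjecture of Sarnak and Schmutz*, Groups Geom. Dyn. (2025), DOI 10.4171/GGD/932; arXiv:2410.05223.
7. W. Luo and P. Sarnak, *Number variance for arithmetic hyperbolic surfaces*, Comm. Math. Phys. 161 (1994), 419–432.
8. P. Schmutz, *Arithmetic groups and the length spectrum of Riemann surfaces*, Duke Math. J. 84 (1996), 199–215.
9. K. Takeuchi, *A characterization of arithmetic Fuchsian groups*, J. Math. Soc. Japan 27 (1975), 600–612.
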